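\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{plain}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{mycol}[mydef]{Corollary}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem*{mysenx}{Theorem}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\On}{\mathrm{On}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}

\title[Total Failure of Approachability]{Total Failure of Approachability via Diagonal Prikry Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

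\begin{abstract}
We give a short proof of a theorem of Jakob: from class many supercompact cardinals, one can force $\GCH$ together with $E^{\delta^+}_\mu\notin I[\delta^+]$ for all singular $\delta$ of countable cofinality and all regular uncountable $\mu<\delta$. The forcing is a single iteration of Levy collapses and diagonal Prikry forcings with interleaved collapses. It needs no large ideals, no Namba forcing and no indestructibility.
\end{abstract}

\maketitle

Much of the combinatorics of successors of singular cardinals is decided by $\ZFC$, and it is often hard to tell where the theorems end and independence begins. The \emph{approachability ideal} $I[\delta^+]$, which comes from work of Shelah \cite{She79}, is a case in point. For singular $\delta$ of countable cofinality and regular $\mu<\delta$, it always contains a stationary subset of $E^{\delta^+}_\mu$, the set of ordinals below $\delta^+$ of cofinality $\mu$. Whether it has to contain all of $E^{\delta^+}_\mu$ is another matter.

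Shelah used a supercompact cardinal to obtain $E^{\aleph_{\omega+1}}_{\aleph_1}\notin I[\aleph_{\omega+1}]$. Larger cofinalities were reached only decades later, by Jakob and Levine \cite{JL25}. Jakob \cite{Jak25} then treated all $\delta$ of countable cofinality and all $\mu$ in one model. Jakob and Poveda \cite{JP25} extended the method to singular cardinals of uncountable cofinality, though not for all $\mu$ at once. Our purpose is to give a simpler proof of the main theorem of \cite{Jak25}.

\begin{mysenx}
If there is a proper class of supercompact cardinals, then some class forcing extension satisfies $\ZFC+\GCH$ and the following: for every singular cardinal $\delta$ of countable cofinality and every regular uncountable $\mu<\delta$, we have $E^{\delta^+}_\mu\notin I[\delta^+]$.
\end{mysenx}

The outline is that of \cite{JL25} and \cite{Jak25}. A supercompact $\kappa\in(\mu,\delta)$ provides stationarily many non-approachable points in $\delta^+$ whose cofinalities are successors of singular cardinals below $\kappa$. One has to change these cofinalities to $\mu$ without making the points approachable. One also has to find master conditions for the forcing between $\kappa$ and $\delta$, so that the set of these points stays stationary. In \cite{Jak25} the master conditions come from first adding a generic for a termspace forcing. This collapses the available large cardinals, so the other task falls to a Namba forcing built from ideals with closed dense sets. Much of the work there goes into producing those ideals and verifying closure properties.

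Two changes remove the need for this. First, we show that keeping the points non-approachable depends only on two simple properties of the model over which the collapse is performed (Theorem \ref{Cover}). Second, we collapse each supercompact cardinal itself, rather than just the cardinals below it. The termspace ordering between $\kappa$ and $\delta$ then splits into pieces of size $\delta_n$ which are closed under sequences of length $\delta_{n-1}$. This is exactly the shape of the collapses that can be interleaved in a diagonal Prikry forcing on measurable cardinals $\delta_n$. So one classical forcing performs both tasks, and it is defined from ordinary normal measures.

Our iteration also gives no ordinal countable cofinality unless it had it already. This is needed for the word ``every'' in the theorem, since the argument starts from a coloring with $\omega$ colors in the ground model. The closing argument of \cite{Jak25} starts in the same way, but the Namba forcing used there singularizes regular cardinals, and we do not see how that argument covers those $\delta$ which acquire countable cofinality. No lemma of \cite{Jak25} is used below.

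Several further ideas are borrowed. The treatment of approachability by colorings is Shelah's. Interleaved collapses go back to Magidor \cite{Mag77}, iterations of Prikry-type forcings to Magidor \cite{Mag76} and Gitik \cite{Git10}, and termspace orderings to Laver and Foreman \cite{For83}. The conclusion of Theorem \ref{Cover} is modeled on the non-covering theorems of \cite{Jak25} and \cite{JP25}. Its proof codes a new sequence into the decisions of a closed forcing, as in arguments of Mitchell \cite{Mit72} and Gitik \cite{Git85}.

Section 1 collects background. Section 2 contains a fusion lemma for iterations. In Section 3 we study the diagonal Prikry forcing and the closed forcings which follow it. Section 4 defines the class iteration, and Section 5 proves the theorem.

\section{Preliminaries}

\subsection{Approachability and Colorings}

\begin{mydef}
Let $(a_i)_{i<\delta^+}$ be a sequence in $[\delta^+]^{<\delta}$. An ordinal $\rho<\delta^+$ is \emph{approachable} with respect to it if some cofinal $A\subseteq\rho$ of order type $\cf(\rho)$ has all its proper initial segments in $\{a_i\mid i<\rho\}$. A set belongs to $I[\delta^+]$ if, for some such sequence, all of its elements in some club are approachable.
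\end{mydef}

Thus $E^{\delta^+}_\mu\notin I[\delta^+]$ says that, for every such sequence, stationarily many points of cofinality $\mu$ are not approachable.

Let $\delta$ be singular of countable cofinality. We present Shelah's normal subadditive colorings through the sets of predecessors of color at most $n$. A \emph{matrix} for $\delta$ is a family $(D(n,\beta))_{n<\omega,\,\beta<\delta^+}$ of sets of size ${<}\,\delta$ such that:
\begin{enumerate}
\item $D(n,\beta)$ increases with $n$, and $\bigcup_nD(n,\beta)=\beta$;
\item if $\alpha\in D(n,\beta)$, then $D(n,\alpha)\subseteq D(n,\beta)$.
\end{enumerate}
To construct one, fix infinite cardinals $\delta_n$ increasing to $\delta$. Recursively, write $\beta$ as an increasing union of sets $X_n$ with $|X_n|\leq\delta_n$, and put $D(n,\beta)=X_n\cup\bigcup_{\alpha\in X_n}D(n,\alpha)$. A matrix remains one in any extension preserving $\delta$ and $\delta^+$.

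We need only the following form of Shelah's characterization of $I[\delta^+]$ (compare \cite[Section 3]{Eis10}).

\begin{mylem}\label{Shelah}
Let $\delta$ be a strong limit of countable cofinality with a matrix $D$. Let $\mu<\delta$ be regular and uncountable with $E^{\delta^+}_\mu\in I[\delta^+]$. Then there is a club $C\subseteq\delta^+$ such that, for all $\rho\in C\cap E^{\delta^+}_\mu$, every unbounded $Y\subseteq\rho$ has an unbounded subset $Y'$ each of whose bounded subsets is contained in some $D(m,y)$ with $y\in Y$.
\end{mylem}

\begin{proof}
Fix $(a_i)_{i<\delta^+}$ and a club $C$ witnessing the hypothesis. Since $2^{|a_i|}<\delta$, we may assume that each $\rho\in C$ has this closure property: if $i<\rho$ and a subset of $a_i$ is contained in $D(n,\beta)$ for some $\beta<\delta^+$, then it is so for some $\beta<\rho$.

Let $\rho$ and $Y$ be given, and let $A$ witness that $\rho$ is approachable. Choose interleaved cofinal sequences $y_\xi<b_\xi<y_{\xi+1}$ ($\xi<\mu$), increasing in $\xi$, with $y_\xi\in Y$ and $b_\xi\in A$. After thinning out, there is a single $n$ with $y_\xi\in D(n,b_\xi)$ and $b_\xi\in D(n,\rho)$ for all $\xi$. For $\eta<\mu$, the set $\{b_\xi\mid\xi<\eta\}$ is contained in $D(n,\rho)$ and in some $a_i$ with $i<\rho$. Hence it is contained in $D(n,\beta)$ for some $\beta<\rho$. Pick $y\in Y$ and $m\geq n$ with $\beta\in D(m,y)$. Then $\{y_\xi\mid\xi<\eta\}\subseteq D(m,y)$, so $Y'=\{y_\xi\mid\xi<\mu\}$ works.
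\end{proof}

\subsection{Forcing and Supercompact Cardinals}

We write $q\leq p$ when $q$ is stronger. An ordering is \emph{${\leq}\,\theta$-closed} if descending sequences of length at most $\theta$ have lower bounds. The poset $\Coll(\mu,\kappa)$ is ${}^{<\mu}\kappa$, ordered by end-extension.

A forcing with a second ordering ${\leq^*}\subseteq{\leq}$ is of \emph{Prikry type} if each condition has, for each sentence, a $\leq^*$-extension deciding it. If $\leq^*$ is moreover ${\leq}\,\theta$-closed, the forcing adds no subsets of $\theta$. We regard $\Coll(\mu,\kappa)$ as being of Prikry type with ${\leq^*}={\leq}$.

We assume global choice, which can be forced without adding sets. A class forcing is \emph{pretame} if, for each condition $p$ and each set-indexed sequence of dense classes, there are $q\leq p$ and a sequence of subsets of these classes which are predense below $q$. Pretame forcings satisfy the forcing theorem and preserve the axioms of $\ZFC$, except possibly Power Set \cite[Chapter 2]{Fri00}.

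\begin{myfact}[Laver \cite{Lav78}]\label{Laver}
Every supercompact $\kappa$ carries a \emph{Laver function} $l\colon\kappa\to V_\kappa$: for all $x$ and $\theta$ there is $j\colon V\to N$ with critical point $\kappa$, $j(\kappa)>\theta$, ${}^\theta N\subseteq N$ and $j(l)(\kappa)=x$.
\end{myfact}

\section{Iterations of Prikry-Type Forcings}

We use Gitik's Easton-support iteration. Forcing takes place only at the members of a class of inaccessible cardinals, called \emph{stages}.

\begin{mydef}\label{Iteration}
For each stage $\zeta$, let $\dot\dQ_\zeta$ be a $\dP_\zeta$-name for a Prikry-type forcing. For $\xi\leq\On$, a condition in $\dP_\xi$ is a function $p$ on a set of stages below $\xi$ such that $\dom(p)\cap\beta$ is bounded in $\beta$ for each inaccessible $\beta$, and $\Vdash_{\dP_\zeta}p(\zeta)\in\dot\dQ_\zeta$ for $\zeta\in\dom(p)$. Names which are forced to be equal are identified.

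We let $q\leq p$ if $\dom(q)\supseteq\dom(p)$, $q\uhr\zeta\Vdash q(\zeta)\leq p(\zeta)$ for all $\zeta\in\dom(p)$, and $q\uhr\zeta\Vdash q(\zeta)\leq^*p(\zeta)$ for all but finitely many $\zeta\in\dom(p)$. If there are no exceptions, then $q\leq^*p$.
\end{mydef}

Throughout, we require:
\begin{equation}\tag{$*$}
|\dP_\eta|<\zeta\text{ whenever $\zeta$ is a stage and }\eta<\zeta.
\end{equation}

\begin{myfact}[{\cite[Section 6.3]{Git10}}]\label{Gitik}
Let $\eta\leq\xi$ be ordinals.
\begin{enumerate}
\item $\dP_\xi$ is of Prikry type.
\item $\dP_\xi$ is equivalent to $\dP_\eta*\dot\dP_{\eta,\xi}$, where $\dP_{\eta,\xi}$ is the iteration of the same kind over the stages in $[\eta,\xi)$, formed in the extension by $\dP_\eta$.
\item If $\kappa$ is a Mahlo stage, then $\dP_\kappa$ is $\kappa$-cc.
\end{enumerate}
\end{myfact}

The \emph{termspace ordering} on $\dP_\xi$ is defined by $q\preceq p$ if $\dom(q)\supseteq\dom(p)$ and $\Vdash_{\dP_\zeta}q(\zeta)\leq^*p(\zeta)$ for all $\zeta\in\dom(p)$.

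\begin{mylem}\label{Closure}
Suppose that for each stage $\zeta\in[\eta,\xi)$ we have $\theta\leq\zeta$ and $(\dot\dQ_\zeta,\leq^*)$ is forced to be ${\leq}\,\theta$-closed. Then each $\preceq$-descending sequence in $\dP_\xi$ of length at most $\theta$, whose members agree below $\eta$, has a $\preceq$-lower bound agreeing with them below $\eta$. Also, if $\xi<\On$, then $\dP_{\eta,\xi}$ adds no subsets of $\theta$.
\end{mylem}

\begin{proof}
Take the union of the domains and, at each coordinate in $[\eta,\xi)$, a name for a lower bound. The support condition holds because any inaccessible above such a coordinate exceeds $\theta$. The same construction shows that $(\dP_{\eta,\xi},\leq^*)$ is ${\leq}\,\theta$-closed, so Fact \ref{Gitik} gives the last assertion.
\end{proof}

Let $\xi\leq\On$ be a limit of stages. An infinite $\eta<\xi$ is a \emph{cut} of $\xi$ if $|\dP_\eta|\leq|\eta|$ and the hypothesis of Lemma \ref{Closure} holds with $\theta=|\eta|$. We say that $r$ is \emph{eventually below} $q$ if, for some $\eta<\xi$, each $\zeta\in\dom(q)\smallsetminus\eta$ lies in $\dom(r)$ and satisfies $r\uhr\zeta\Vdash r(\zeta)\leq^*q(\zeta)$. This holds if $r\leq q$, and it passes from $r$ to its extensions. In the next lemma, $\On$ counts as regular.

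\begin{mylem}\label{Fusion}
Suppose that $\xi$ has unboundedly many cuts. Let $p\in\dP_\xi$, let $\chi<\xi$, and let $O_i\subseteq\dP_\xi$ be open dense for $i<\chi$. There are $q\preceq p$ and sets $e_i\subseteq O_i$ such that:
\begin{enumerate}
\item if $\xi$ is regular, then $|e_i|<\xi$ and each $r\in O_i$ with $r\leq q$ extends a member of $e_i$;
\item if $\xi$ is singular, then $|e_i|\leq\xi$ and each $r\in O_i$ eventually below $q$ extends a member of $e_i$.
\end{enumerate}
\end{mylem}

\begin{proof}
We build a $\preceq$-descending sequence $(q_k)$ with $q_0=p$, using increasing cuts $\eta_k>\chi$. If $\xi$ is singular, $k$ ranges over $\cf(\xi)$, and the $\eta_k$ are cofinal in $\xi$ with $\eta_0>\cf(\xi)$. If $\xi$ is regular, $k$ ranges over $\omega$, and we choose $\eta_k$ above $\dom(q_k)$ once $q_k$ is known.

To obtain $q_{k+1}$, start with $c=q_k$ and run through the at most $|\eta_k|$ pairs $(i,u)\in\chi\times\dP_{\eta_k}$. If there is $c'\preceq c$ which agrees with $c$ below $\eta_k$ and satisfies $u\cup c'\uhr[\eta_k,\xi)\in O_i$, replace $c$ by such a $c'$ and put $u\cup c'\uhr[\eta_k,\xi)$ into $e_i$. Lemma \ref{Closure} provides lower bounds within a step. It also provides them at limit $k$ and at the end, because all $q_k$ agree below $\eta_0$ and there are at most $|\eta_0|$ steps. Let $q$ be the final bound. The sets $e_i$ have the stated sizes.

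Let $r\in O_i$ be as in (1) or (2). In either case there is $k$ such that $r\uhr\zeta\Vdash r(\zeta)\leq^*q(\zeta)$ for all $\zeta\in\dom(q)\smallsetminus\eta_k$. Put $u=r\uhr\eta_k$, and let $c$ be the condition at the moment when $(i,u)$ was treated in step $k$. Let $c'$ agree with $c$ below $\eta_k$ and with $r$ from $\eta_k$ on, except that for $\zeta\in\dom(c)\smallsetminus\eta_k$ we let $c'(\zeta)$ name
\[
r(\zeta)\text{ if }r(\zeta)\leq^*c(\zeta),\qquad c(\zeta)\text{ otherwise.}
\]
Then $c'\preceq c$. By induction on the coordinates, $u\cup c'\uhr[\eta_k,\xi)$ and $r$ extend each other, so the former is in $O_i$. Hence the attempt for $(i,u)$ succeeded with some $c''$. Since $q\preceq c''$, the condition $r$ extends $u\cup c''\uhr[\eta_k,\xi)\in e_i$.
\end{proof}

\begin{mycol}\label{Bound}
Suppose that $\xi<\On$ has unboundedly many cuts.
\begin{enumerate}
\item If $\theta\geq\xi$ is regular, then $\dP_\xi$ forces $\cf(\theta)\geq\xi$. In particular, the least regular cardinal $\geq\xi$ remains regular.
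\item If $\xi$ is singular, $p\in\dP_\xi$ and $\tau$ names an ordinal below $\xi^+$, then there are $q\preceq p$ and $\beta<\xi^+$ such that every condition eventually below $q$ forces $\tau<\beta$.
\end{enumerate}
\end{mycol}

\begin{proof}
For (1), apply Lemma \ref{Fusion} to the sets deciding the values of a function from some $\chi<\xi$ into $\theta$. Below $q$, fewer than $\theta$ values are possible. If $\xi$ is singular, it cannot be the new cofinality of $\xi^+$, which gives the second sentence. For (2), apply the lemma to the set of conditions deciding $\tau$, and let $\beta$ exceed the values decided in $e_0$.
\end{proof}

\section{Prikry Forcing Followed by a Closed Collapse}

\subsection{The Diagonal Forcing}

Fix an increasing sequence $\vec\delta=(\delta_n)_{n<\omega}$ with supremum $\delta$ such that $\delta_0$ is infinite and each $\delta_n$ with $n\geq1$ carries a normal measure $U_n$.

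\begin{mydef}
A condition in $\dR=\dR(\vec\delta)$ is a sequence $p=(A_n,t_n)_{n\geq1}$ with a \emph{length} $\ell(p)<\omega$ such that:
\begin{enumerate}
\item $A_n\subseteq(\delta_{n-1},\delta_n)$ is a singleton $\{x_n\}$ if $n\leq\ell(p)$, and $A_n\in U_n$ otherwise;
\item $t_n$ is a sequence of length ${<}\,\delta_{n-1}^+$ of ordinals below $\min(A_n)$.
\end{enumerate}
A condition is extended by shrinking the $A_n$ and end-extending the $t_n$. We write $q\leq^*p$ if $q\leq p$ and $\ell(q)=\ell(p)$. We write $q\leq_kp$ if, in addition, the first $k$ coordinates are unchanged.
\end{mydef}

Taking intersections and unions shows that $\leq_k$ is ${\leq}\,\delta_k$-closed. In particular, ${\leq^*}={\leq_0}$ is ${\leq}\,\delta_0$-closed. We write $p_{\leq m}$ and $p_{>m}$ for the first $m$ coordinates of $p$ and for the remaining ones. A \emph{lower part of length $m$} is a sequence $p_{\leq m}$ with $\ell(p)=m$. There are at most $\delta_m$ of these.

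\begin{mylem}\label{RFusion}
Let $O\subseteq\dR$ be open dense, $p\in\dR$ and $k\geq\ell(p)$. There is $q\leq_kp$ such that $r_{\leq m}\cat q_{>m}\in O$ whenever $r\in O$, $r\leq q$ and $m=\ell(r)\geq k$.
\end{mylem}

\begin{proof}
For $m=k,k+1,\dots$ in turn, run through the lower parts $u$ of length $m$. If the current condition has a $\leq_m$-extension $c$ with $u\cat c_{>m}\in O$, pass to it. The closure of the orderings $\leq_m$ provides all lower bounds, including the final one, $q$. If $r$ is as stated, then $r_{>m}$ shows that the attempt for $u=r_{\leq m}$ succeeded.
\end{proof}

\begin{mylem}\label{RPrikry}
$\dR$ is of Prikry type.
\end{mylem}

\begin{proof}
Let $O$ be the set of conditions deciding a sentence $\varphi$. Given $p$, take $q$ from Lemma \ref{RFusion} with $k=\ell(p)$. For each $m>k$ separately, we strengthen the $m$-th coordinate of $q$ by running through the lower parts $u$ of length $m-1$. There are at most $\delta_{m-1}$ of them, so lower bounds exist. Let $(A,t)$ be the current value, and let $B$ be the set of $x\in A$ for which there is $t_x\supseteq t$ with
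\[
u\cat(\{x\},t_x)\cat q_{>m}\in O.
\]
If $B\notin U_m$, replace $A$ by $A\smallsetminus B$. Otherwise, note that $t_x$ is bounded in $x$ for almost all $x\in B$. By normality and completeness, there is $A^*\subseteq B$ in $U_m$ on which $t_x$ has a constant value $t^*$ and $\varphi$ is decided in the same way. Replace $(A,t)$ by $(A^*,t^*)$. In this second case $u\cat(A^*,t^*)\cat q_{>m}$ decides $\varphi$, since each of its extensions is compatible with one of the displayed conditions for $x\in A^*$.

Let $q'\leq^*q$ be the result, and let $r\leq q'$ be in $O$ with $m=\ell(r)$ minimal. Suppose that $m>k$, and write $r_{\leq m}=u\cat(\{x\},t')$. By the choice of $q$, the point $x$ belonged to $B$ when $u$ was treated. It was not removed, so the second case occurred. Then $u\cat q'_{>m-1}$ is an extension of $q'$ in $O$ of length $m-1$, a contradiction. So $m=k$ and $r\leq^*p$.
\end{proof}

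The following definition records what we need in order to rule out approachability.

\begin{mydef}
Let $M\subseteq W$ be models of $\ZFC$, let $\delta$ be a cardinal of $M$, and compute $\delta^+$ in $M$. A set is \emph{small} if it belongs to $M$ and has size ${<}\,\delta$ there. The pair $(M,W)$ is \emph{suitable at $\delta$} if $\delta^+$ is regular in $W$ and:
\begin{enumerate}
\item[(a)] for each $f\colon\delta^+\to\delta^+$ in $W$, there is an increasing sequence $(z_i)_{i<\delta}\in M$ of ordinals below $\delta^+$ with $f(z_i)\leq z_{i+1}$ for all $i$;
\item[(b)] $W$ contains an increasing sequence $(x_n)_{n\geq1}$ in $\delta$ whose range is not contained in a small set.
\end{enumerate}
\end{mydef}

\begin{mylem}\label{RSuitable}
If $H$ is $\dR$-generic, then $(V,V[H])$ is suitable at $\delta$. Ordinals of uncountable cofinality in $V$ have uncountable cofinality in $V[H]$.
\end{mylem}

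\begin{proof}
Let $\theta>\delta$ be regular and let $\tau$ name an ordinal below $\theta$. For any $p$ and $k$, Lemma \ref{RFusion} gives $q\leq_kp$ below which $\tau$ has at most $\delta$ possible values, one for each lower part. So $q$ forces a ground-model bound on $\tau$. As $\leq_k$ is ${\leq}\,\delta_k$-closed, it follows that $\cf(\theta)>\delta_k$ in $V[H]$ for all $k$. In particular, $\delta^+$ remains regular.

For (a), start from any condition and construct $\leq^*$-descending conditions $q_i$ and increasing ordinals $z_i$, for $i<\delta$, with $q_{i+1}\Vdash\dot f(z_i)\leq z_{i+1}$. While $\delta_{k-1}\leq i<\delta_k$, use only $\leq_k$-extensions, so that lower bounds exist at all limit steps. A lower bound of the whole sequence exists since $\cf(\delta)=\omega$.

For (b), take the generic points $x_n$. Given a small set $X$ and a condition $p$, choose $n>\ell(p)$ with $|X|<\delta_n$ and remove $X$ from $A_n$. This forces $x_n\notin X$.

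It remains to consider the cofinality of a regular uncountable $\theta<\delta$. Take $p\in H$ with $m=\ell(p)\geq1$ and $\delta_m>\theta$. Below $p$, the forcing is the product of a $\sigma$-closed poset of size at most $\delta_m$ and a cone in $\dR((\delta_n)_{n\geq m})$. The second factor adds no subsets of $\delta_m$, by Lemma \ref{RPrikry}, so the first is still $\sigma$-closed after it. Hence no $\omega$-sequences in $\theta$ are added.
\end{proof}

\subsection{Failure of Covering}

\begin{mysen}\label{Cover}
Let $(M,W)$ be suitable at $\delta$ and let $\dQ$ be $\sigma$-closed in $W$. In any extension of $W$ by $\dQ$, every unbounded $A\subseteq(\delta^+)^M$ has a countable subset which is not contained in a small set.
\end{mysen}

\begin{proof}
Work in $W$, and let $q$ force that $\dot A$ is unbounded in $\delta^+$. Since $\delta^+$ is regular, we can build an increasing sequence $(Q_\beta)_{\beta<\delta^+}$ of subsets of $\dQ$ below $q$, each of size at most $|\delta|$, and a function $f\colon\delta^+\to\delta^+$ such that $q\in Q_0$ and the following holds: each member of $Q_\beta$ has an extension in $Q_{\beta+1}$ which forces a specific ordinal of $[\beta,f(\beta))$ into $\dot A$.

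Take $(z_i)_{i<\delta}\in M$ for $f$ as in (a), and $(x_n)_{n\geq1}$ as in (b). Starting with $q_1=q$, choose descending conditions $q_n\in Q_{z_{x_n}}$ and ordinals $\alpha_n$ with
\[
z_{x_n}\leq\alpha_n<z_{x_n+1}\qquad\text{and}\qquad q_{n+1}\Vdash\alpha_n\in\dot A.
\]
A lower bound of the $q_n$ forces $\{\alpha_n\mid n\geq1\}\subseteq\dot A$. If a small set $X$ contained every $\alpha_n$, then $\{i<\delta\mid X\cap[z_i,z_{i+1})\neq\emptyset\}$ would be a small set containing every $x_n$. This contradicts (b).
\end{proof}

\section{The Class Iteration}

Assume from now on that there is a proper class of supercompact cardinals. Put $\mu_0=\omega_1$. Given $\mu_\alpha$, let $\kappa_\alpha$ be the least supercompact cardinal above it, and put $\mu_{\alpha+1}=\kappa_\alpha^+$. For limit $\gamma$, put $\lambda_\gamma=\sup_{\alpha<\gamma}\kappa_\alpha$, and let $\mu_\gamma$ be the least regular cardinal $\geq\lambda_\gamma$.

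Fix a Laver function $l_\alpha$ for each $\kappa_\alpha$. An inaccessible $\nu\in(\mu_\alpha,\kappa_\alpha)$ is \emph{active} if $l_\alpha[\nu]\subseteq V_\nu$ and $l_\alpha(\nu)$ is an increasing $\omega$-sequence whose first term is $\nu$ and whose other terms are measurable. We then write $\varepsilon_\nu$ for the supremum of $l_\alpha(\nu)$. It lies below $\kappa_\alpha$ and below every larger active cardinal.

\begin{mydef}
Let $\dP=\dP_{\On}$ be the iteration of Definition \ref{Iteration} with the following stages and iterands.
\begin{enumerate}
\item At an active $\nu\in(\mu_\alpha,\kappa_\alpha)$, force with $\dR(l_\alpha(\nu))$, for some choice of normal measures in the extension by $\dP_\nu$.
\item At $\kappa_\alpha$, force with $\Coll(\mu_\alpha,\kappa_\alpha)$.
\end{enumerate}
\end{mydef}

An induction shows that $(*)$ holds. Indeed, the iterand at an active $\nu$ has size at most $2^{\varepsilon_\nu}$, and the next stage is an inaccessible above $\varepsilon_\nu$. Thus $|\dP_\zeta|\leq\zeta$ for each stage $\zeta$. In particular, the cardinals used at an active stage are still measurable there, by the Levy--Solovay theorem. By the $\kappa_\alpha$-cc of $\dP_{\kappa_\alpha}$, we also have $|\dP_{\kappa_\alpha+1}|=\kappa_\alpha$.

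\begin{mylem}\label{Cuts}
Each $\dP_{\kappa_\alpha}$ preserves the regularity of $\mu_\alpha$. Every limit of stages, including $\On$, has unboundedly many cuts.
\end{mylem}

\begin{proof}
A limit of stages $\xi\in(\mu_\alpha,\kappa_\alpha]$ has as cuts all active $\nu\in(\mu_\alpha,\xi)$, since the iterand at $\nu$ has a ${\leq}\,\nu$-closed direct ordering. The other limits of stages are the $\lambda_\gamma$ and $\On$. Once the first assertion is known for all $\alpha<\gamma$, each $\kappa_\alpha+1$ with $\alpha<\gamma$ is a cut of $\lambda_\gamma$, because the later collapses are ${<}\,\kappa_\alpha^+$-closed. The same applies to $\On$.

We prove the first assertion by induction. The poset $\dP_{\mu_\alpha}$ preserves the regularity of $\mu_\alpha$: by its size if $\alpha$ is zero or a successor, and by Corollary \ref{Bound}(1) at $\lambda_\alpha$ otherwise. By Lemma \ref{Closure}, $\dP_{\mu_\alpha,\kappa_\alpha}$ adds no subsets of $\mu_\alpha$.
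\end{proof}

Let $G$ be $\dP$-generic and write $G_\xi=G\cap\dP_\xi$. Each set of $V[G]$ lies in some $V[G_\xi]$. So Lemma \ref{Closure} shows that, for every $\alpha$, the passage
\begin{equation}\label{Pieces}
\begin{array}{ll}
\text{from $V[G_{\mu_\alpha}]$ to $V[G_{\kappa_\alpha}]$}&\text{adds no subsets of $\mu_\alpha$;}\\
\text{from $V[G_{\kappa_\alpha}]$ to $V[G_{\kappa_\alpha+1}]$}&\text{is by the ${<}\,\mu_\alpha$-closed $\Coll(\mu_\alpha,\kappa_\alpha)$;}\\
\text{from $V[G_{\kappa_\alpha+1}]$ to $V[G]$}&\text{adds no subsets of $\kappa_\alpha$.}
\end{array}
\end{equation}

\begin{mylem}\label{Model}
$V[G]$ satisfies $\ZFC+\GCH$. Its regular uncountable cardinals are the $\mu_\alpha$. Its singular cardinals of countable cofinality are the $\lambda_\gamma$ with $\cf^V(\gamma)=\omega$, and their successors are preserved.
\end{mylem}

\begin{proof}
Lemma \ref{Fusion} for $\xi=\On$ shows that $\dP$ is pretame, and the last line of \eqref{Pieces} gives Power Set. By Lemma \ref{Cuts} and \eqref{Pieces}, each $\mu_\alpha$ is regular in $V[G]$, while $\kappa_\alpha$ is collapsed to $\mu_\alpha$. So the uncountable cardinals of $V[G]$ are the $\mu_\alpha$ and the $\lambda_\gamma$. In $V[G_{\kappa_\alpha}]$ there are at most $\kappa_\alpha$ bounded subsets of $\mu_\alpha$, and none are added later. Hence $2^{<\mu_\alpha}=\mu_\alpha$ in $V[G]$. Every infinite successor cardinal is some $\mu_\alpha$, so $\GCH$ holds.

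It remains to show, by induction on $\xi$, that each uncountable $V$-regular $\theta$ has uncountable cofinality in $V[G_\xi]$. The iterands preserve uncountable cofinalities, by Lemma \ref{RSuitable} or by $\sigma$-closure. So let $\xi$ be a limit of stages. If $\theta\geq\xi$, use Corollary \ref{Bound}(1). If $\theta<\xi$, take a cut $\eta>\theta$ and note that $\dP_{\eta,\xi}$ adds no subsets of $\theta$.
\end{proof}

\section{Non-approachable Points of Every Cofinality}

By Lemma \ref{Model}, it suffices to consider $\delta=\lambda_\gamma$ and $\mu=\mu_\alpha$, where $\alpha<\gamma$ and $\cf^V(\gamma)=\omega$. Put $\kappa=\kappa_\alpha$ and fix a matrix $D\in V$ for $\delta$.

\begin{mydef}
In $V$, let $S$ be the set of $\rho<\delta^+$ for which there are an active $\nu\in(\mu,\kappa)$ and an increasing cofinal map $\sigma\colon\varepsilon_\nu^+\to\rho$ such that
\[
\bigl|\sigma^{-1}[D(n,\sigma(\beta))]\bigr|<\varepsilon_\nu\qquad\text{for all $n<\omega$ and }\beta<\varepsilon_\nu^+.
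\]
\end{mydef}

We first check that the points of $S$ violate the conclusion of Lemma \ref{Shelah}.

\begin{mylem}\label{Points}
Let $\nu$ and $\sigma$ witness $\rho\in S$. In $V[G]$, we have $\cf(\rho)=\mu$, and every unbounded $Y'\subseteq\im(\sigma)$ has a countable subset which is contained in no $D(n,y)$ with $y\in\im(\sigma)$.
\end{mylem}

\begin{proof}
Write $\varepsilon=\varepsilon_\nu$, $M=V[G_\nu]$ and $W=V[G_\kappa]$. Since $|\dP_\nu|\leq\nu$, both $\varepsilon$ and $\varepsilon^+$ are preserved in $M$. The pair $(M,V[G_{\nu+1}])$ is suitable at $\varepsilon$ by Lemma \ref{RSuitable}. All stages in $(\nu,\kappa)$ are active and above $\varepsilon^+$, so $\dP_{\nu+1,\kappa}$ adds no subsets of $\varepsilon^+$. Hence $(M,W)$ is suitable at $\varepsilon$ as well.

Now $\Coll(\mu,\kappa)$ gives the $W$-regular cardinal $\varepsilon^+$ cofinality $\mu$, and no subsets of $\kappa$ are added afterwards. So $\cf(\rho)=\mu$ in $V[G]$, and $\sigma^{-1}[Y']$ lies in a $\sigma$-closed extension of $W$. By Theorem \ref{Cover}, it has a countable subset which is not contained in a small set. The sets $\sigma^{-1}[D(n,y)]$ with $y\in\im(\sigma)$ are small by the definition of $S$.
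\end{proof}

The second role of $\dR$ appears in the next proof, where its interleaved collapses are read as descending sequences of termspace conditions.

\begin{mylem}\label{Stationary}
$S$ is stationary in $V[G]$.
\end{mylem}

\begin{proof}
Since $\delta^+=\mu_\gamma$ and ${<}\,\delta^+$-closed forcing preserves stationary subsets of $\delta^+$, by \eqref{Pieces} it suffices to prove stationarity in $V[G_\delta]$. Work in $V_1=V[G_\kappa]$ and write $\dT=\dP_{\kappa,\delta}$. Suppose that $\dot C$ is a $\dT$-name for a club in $\delta^+$ and that $p\in\dT$ forces $\dot C\cap S=\emptyset$.

Choose in $V$ an increasing sequence $(\alpha_n)_{n<\omega}$ cofinal in $\gamma$ with $\alpha_0=\alpha$, and put $\delta_n=\kappa_{\alpha_n}$. For $n\geq1$, let $J_n=(\delta_{n-1},\delta_n]$, and let $T_n$ be the set of conditions in $\dT$ with domain contained in $J_n$, ordered by $\preceq$. Then $T_n$ is ${\leq}\,\delta_{n-1}$-closed by Lemma \ref{Closure}, and it can be enumerated as $(s_{n,i})_{i<\delta_n}$. For sequences $t$ of length ${<}\,\delta_{n-1}^+$ of ordinals below $\delta_n$, define $\pi_n(t)\in T_n$ recursively:
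\[
\pi_n(\emptyset)=p\uhr J_n,\qquad
\pi_n(t\cat i)=\begin{cases}s_{n,i}&\text{if }s_{n,i}\preceq\pi_n(t),\\ \pi_n(t)&\text{otherwise.}\end{cases}
\]
If $t$ has limit length, let $\pi_n(t)$ be a lower bound of the values at its proper initial segments. Thus $t'\supseteq t$ implies $\pi_n(t')\preceq\pi_n(t)$.

\smallskip
\emph{The embedding.} By Fact \ref{Laver}, take $j\colon V\to N$ with critical point $\kappa$ such that $N$ is closed under $2^\delta$-sequences, $j(\kappa)>2^\delta$ and $j(l_\alpha)(\kappa)=\vec\delta=(\delta_n)_{n<\omega}$. Then $\kappa$ is active in $N$. So $j(\dP_\kappa)$ factors as $\dP_\kappa$, followed by $\dR=\dR(\vec\delta)$, followed by a tail. Let $G'$ be generic over $V_1$ for the part after $\dP_\kappa$, and let $H\subseteq\dR$ be its first component. Conditions of $\dP_\kappa$ are bounded in $\kappa$, so $j$ lifts to
\[
j\colon V_1\to N_1=N[G_\kappa*G'].
\]
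The model $N[G_\kappa]$ is closed under $2^\delta$-sequences in $V_1$, so it contains $\dT$ and $(\pi_n)_{n\geq1}$. Moreover $j\uhr\dT\in N_1$, since $j(\dot s^{G_\kappa})=j(\dot s)^{G_\kappa*G'}$ and $N$ contains the restriction of $j$ to any set of size $2^\delta$.

Put $\rho=\sup j[\delta^+]<j(\delta^+)$. In $N$, the active cardinal $\kappa$ and the map $\sigma=j\uhr\delta^+$ witness that $\rho\in j(S)$, because $\sigma^{-1}[j(D)(n,j(\beta))]=D(n,\beta)$.

\smallskip
\emph{The master condition.} Work in $N_1$. For each $n$, the sequences $t_n$ occurring in conditions of $H$ form a chain under end-extension, of order type at most $\delta_{n-1}^+$. Their images $j(\pi_n(t_n))$ are descending in $j(T_n)$, which is ${\leq}\,j(\kappa)$-closed. Let $m_n$ be a lower bound, and put
\[
m=j(p\uhr\{\kappa\})\cup\bigcup_{n\geq1}m_n.
\]
Then $m\in j(\dT)$ and $m\preceq j(p)$. We show that $m\Vdash\rho\in j(\dot C)$.

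Fix $\beta<\delta^+$. In $V_1$, let $r=(A_n,t_n)_{n\geq1}$ be any condition of $\dR$. Apply Corollary \ref{Bound}(2) to the iteration $\dT$, the condition $\bigcup_{n\geq 1}\pi_n(t_n)$ and a name for $\min(\dot C\smallsetminus\beta)$. This gives $q\preceq\bigcup_{n\geq1}\pi_n(t_n)$ and $\beta'<\delta^+$ such that
\begin{equation}\label{Meets}
\text{every condition eventually below $q$ forces }\dot C\cap[\beta,\beta')\neq\emptyset.
\end{equation}
For each $n>\ell(r)$, append to $t_n$ an index $i$ with $s_{n,i}=q\uhr J_n$, and shrink $A_n$ to lie above $i$. The resulting extension $(A'_n,t'_n)_{n\geq1}$ of $r$ satisfies $\pi_n(t'_n)=q\uhr J_n$ for all $n>\ell(r)$.

By density, some condition in $H$ has this property for some $q$ and $\beta'$ satisfying \eqref{Meets}. Then $m_n\preceq j(q\uhr J_n)$ for all but finitely many $n$, so $m$ is eventually below $j(q)$. By elementarity, $m$ forces that $j(\dot C)$ meets $[j(\beta),j(\beta'))$. As $\beta$ was arbitrary, $m$ forces that $\rho$ is a limit point of $j(\dot C)$, and hence that $\rho\in j(\dot C)\cap j(S)$. This contradicts $m\leq j(p)$.
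\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma \ref{Model}, $V[G]$ satisfies $\ZFC+\GCH$, and every pair $\mu<\delta$ in the statement has the form considered in this section. In $V[G]$, the cardinal $\delta$ is a strong limit and $D$ is still a matrix. Suppose that $E^{\delta^+}_\mu\in I[\delta^+]$, and let $C$ be the club from Lemma \ref{Shelah}. By Lemma \ref{Stationary} there is $\rho\in S\cap C$, say with witness $\sigma$, and $\cf(\rho)=\mu$ by Lemma \ref{Points}. Apply Lemma \ref{Shelah} to $Y=\im(\sigma)$ to obtain $Y'$. Countable subsets of $Y'$ are bounded in $\rho$, so each of them is contained in some $D(n,y)$ with $y\in\im(\sigma)$. This contradicts Lemma \ref{Points}.
\end{proof}

\end{document}
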